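\documentclass[11pt, a4paper, oneside]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks, citecolor=blue]{hyperref}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\FW}{\mathrm{FW}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{CorollaryLetter}[TheoremLetter]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Optimal weak-type bounds for limited-range sparse forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

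\begin{abstract}
We determine the optimal weighted weak-type $(p,p)$ bounds for operators with $(r,s)$ limited-range sparse domination of $\ell^q$-type, for all $r\le p<s$ and $0<q<s$. At the endpoint $p=r$, we remove the logarithm from an estimate of Nieraeth and Stockdale when $q<r$ and show that it is necessary when $q=r$. For the classical weak-type norm and $s<\infty$, we prove
\[
\|T\|_{L^r_w(\R^d)\to L^{r,\infty}_w(\R^d)}\lesssim [w]_{r,(r,s)}[w_{r,s}]_{\FW}^{\max\{\frac1r,\frac1q-\frac1r\}},
\]
which improves a bound of Frey and Nieraeth. The estimates hold for pairs of weights. In the one-weight case, we find the order of the best constant as a function of both weight characteristics.
\end{abstract}

\maketitle

\section{Introduction}

Calder\'on-Zygmund operators satisfy the endpoint estimate
\[
\|T\|_{L^1_w(\R^d)\to L^{1,\infty}_w(\R^d)}\lesssim [w]_{A_1}(1+\log[w]_{\FW}),
\]
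where $[w]_{\FW}$ is the Fujii-Wilson constant. This is due to Lerner, Ombrosi, and P\'erez \cite{LOP08} and, in this mixed form, to Hyt\"onen and P\'erez \cite{HP13}. Lerner, Nazarov, and Ombrosi \cite{LNO20} showed that the logarithm is needed. The estimate is a consequence of sparse domination alone \cite{DLR16,FN19}. One can therefore ask what replaces it for sparsely dominated operators that are bounded only for a limited range of exponents, such as the non-integral singular operators of \cite{BFP16} and the square functions of \cite{BBR23}.

Let $0<r<s\le\infty$ and $0<q<s$. In the terminology of Nieraeth and Stockdale \cite{NS24}, $T$ satisfies $(r,s)$ limited-range sparse domination of $\ell^q$-type if there is a constant $C_T$ such that each pair $f,g\in L_0^\infty(\R^d)$ admits a sparse collection $\mc S$ with
\begin{equation}\label{eq:sparse}
\int_{\R^d}|Tf|^q|g|\dd x\le C_T^q\sum_{Q\in\mc S}\av{f}_{r,Q}^q\av{g}_{(\frac sq)',Q}|Q|.
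\end{equation}
We treat weights as multipliers, so that $\|f\|_{L^p_w(\R^d)}=\|fw\|_{L^p(\R^d)}$. For $r\le p<s$ and weights $w$ and $u$, put
\[
[w,u]_{p,(r,s)}:=\sup_Q\av{w}_{\frac1{\frac1p-\frac1s},Q}\av{u^{-1}}_{\frac1{\frac1r-\frac1p},Q},\qquad
w_{p,s}:=w^{\frac1{\frac1p-\frac1s}},\qquad
P:=\frac{\frac1r-\frac1s}{\frac1p-\frac1s}.
\]
In the one-weight case, $[w]_{p,(r,s)}:=[w,w]_{p,(r,s)}$ is a power of a Muckenhoupt constant:
\[
[w]_{p,(r,s)}=[w_{p,s}]_{A_P}^{\frac1p-\frac1s}.
\]
The endpoint $p=r$ corresponds to $P=1$. There, the main theorem of \cite{NS24} gives
\begin{equation}\label{eq:NS}
\|(Tf)w_{r,s}^{-\frac1s}\|_{L^{r,\infty}(\R^d,w_{r,s})}\lesssim [w]_{r,(r,s)}[w_{r,s}]_{\FW}^{\frac1q-\frac1r}(1+\log[w_{r,s}]_{\FW})^{\frac1r}\|f\|_{L^r_w(\R^d)}
\end{equation}
for $q\le r$, and the same bound without the Fujii-Wilson factors for $q>r$. Nieraeth and Stockdale asked whether the logarithm is needed when $q<r$ and $s=\infty$. Gon\c{c}alves and Lorist \cite[Theorem B]{GL26} recently removed it for the sparse operators $(\sum_{Q\in\mc S}\av f_{r,Q}^q\ind_Q)^{1/q}$, and hence under pointwise sparse domination. Our first result does so under the form bound \eqref{eq:sparse} and for every $s$. Write
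\[
\Phi(K):=\begin{cases}K^{\frac1q-\frac1p}&\text{if $q<p$,}\\ (1+\log K)^{\frac1p}&\text{if $q=p$,}\\ 1&\text{if $q>p$.}\end{cases}
\]

\begin{TheoremLetter}\label{thm:A}
Let $0<r\le p<s\le\infty$ and $0<q<s$. If $T$ satisfies \eqref{eq:sparse} and $[w,u]_{p,(r,s)}<\infty$, then
\[
\|(Tf)w_{p,s}^{-\frac1s}\|_{L^{p,\infty}(\R^d,w_{p,s})}\lesssim [w,u]_{p,(r,s)}\Phi([w_{p,s}]_{\FW})\|f\|_{L^p_u(\R^d)}
\]
for all $f\in L^\infty_0(\R^d)$.
\end{TheoremLetter}
\noindent For sparse operators with $s=\infty$, see \cite{DLR16,HL18,GL26}. As noted in \cite{NS24}, the one-weight case with $p>r$ and $q<p$ can be derived from the work of Zorin-Kranich \cite{Zor19}.

When $s<\infty$, the left-hand side of \eqref{eq:NS} is not the classical weak-type norm $\|Tf\|_{L^{r,\infty}_w(\R^d)}$. For that norm, the best endpoint bound we know of is due to Frey and Nieraeth \cite[Theorem 1.4]{FN19}. For $q=1<r$, it reads
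\begin{equation}\label{eq:FN}
\|T\|_{L^r_w(\R^d)\to L^{r,\infty}_w(\R^d)}\lesssim \big([w^r]_{A_1}[w^r]_{\mathrm{RH}_{(s/r)'}}\big)^{\frac1r}[w_{r,s}]_{\FW}^{1+\frac1r},
\end{equation}
and for $q=r=1$ the last exponent is $1$. To treat both norms at once, we define for $\alpha\in\R$
\[
\|F\|_{X_\alpha}:=\big\|Fw_{p,s}^{\alpha-\frac1s}\big\|_{L^{p,\infty}(\R^d,\,w_{p,s}^{1-\alpha p})}\le\|F\|_{L^p_w(\R^d)}.
\]
The choice $\alpha=0$ gives the norm in Theorem~\ref{thm:A}, $\alpha=\frac1s$ gives $\|F\|_{L^{p,\infty}_w(\R^d)}$, and $\alpha=\frac1p$ gives the multiplier weak-type norm $\|Fw\|_{L^{p,\infty}(\R^d)}$. One further exponent plays a special role:
\[
\alpha_*:=\frac{1-\frac rs}{p-r}=\frac{P'}{p}\in(\tfrac1p,\infty].
\]
It is infinite when $p=r$. The following is our main estimate.

\begin{TheoremLetter}\label{thm:B}
Under the hypotheses of Theorem~\ref{thm:A}, if $\alpha\in\R\setminus\{0,\alpha_*\}$, then
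\[
\|Tf\|_{X_\alpha}\lesssim [w,u]_{p,(r,s)}[w_{p,s}]_{\FW}^{\max\{\frac1p,\frac1q-\frac1p\}}\|f\|_{L^p_u(\R^d)}
\]
for all $f\in L^\infty_0(\R^d)$.
\end{TheoremLetter}
\noindent For Calder\'on-Zygmund operators and $\alpha=\frac1p$, this bound was recently obtained by Bu, Yang, and Yuan \cite{BYY26}. See \cite{LLOR24,Ch24} for earlier multiplier weak-type bounds. Taking $\alpha=\frac1s$ gives the classical weak type.

\begin{CorollaryLetter}\label{cor:C}
If $0<r\le p<s<\infty$, $0<q<s$, and $T$ satisfies \eqref{eq:sparse}, then
\[
\|T\|_{L^p_w(\R^d)\to L^{p,\infty}_w(\R^d)}\lesssim [w]_{p,(r,s)}[w_{p,s}]_{\FW}^{\max\{\frac1p,\frac1q-\frac1p\}}.
\]
\end{CorollaryLetter}
\noindent The first factor in \eqref{eq:FN} dominates $[w]_{r,(r,s)}$. Thus Corollary~\ref{cor:C} lowers the exponent $1+\frac1r$ in \eqref{eq:FN} to $\max\{\frac1r,\frac1{r'}\}$.

Our last result gives the order of the best one-weight constant for every choice of the parameters. Since $[w_{p,s}]_{\FW}\lesssim[w_{p,s}]_{A_P}$, the restriction $K\le A$ below loses nothing. We read $A^{1/(P-1)}$ as $\infty$ when $P=1$.

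\begin{TheoremLetter}\label{thm:D}
Let $0<r\le p<s\le\infty$, $0<q<s$, and $\alpha\in\R$. There is a constant $C_0$, depending only on these exponents and $d$, with the following property. For $1\le K\le A$, let $\mathfrak C_\alpha(A,K)$ be the supremum of $\|T\|_{L^p_w(\R^d)\to X_\alpha}$ over all $T$ satisfying \eqref{eq:sparse} with $C_T=1$ and all $w$ with $[w_{p,s}]_{A_P}\le C_0A$ and $[w_{p,s}]_{\FW}\le C_0K$. Then
\[
\mathfrak C_\alpha(A,K)\eqsim A^{\frac1p-\frac1s}\begin{cases}
\Phi(K)&\text{if $\alpha=0$,}\\
K^{(\frac1q-\frac1p)_+}+\min\{K,A^{\frac1{P-1}}\}^{\frac1p}&\text{if $\alpha\notin\{0,\alpha_*\}$,}\\
K^{(\frac1q-\frac1p)_+}+A^{\frac1{p(P-1)}}&\text{if $\alpha=\alpha_*$.}
\end{cases}
\]
\end{TheoremLetter}
\noindent In particular, at the endpoint $p=r$, Theorem~\ref{thm:A}, Theorem~\ref{thm:B}, and Corollary~\ref{cor:C} are sharp for all sizes of the two characteristics. For $q>\frac r2$, the norm chosen in \cite{NS24} is the only one in the scale $X_\alpha$ that avoids the factor $K^{1/r}$. For $q\le\frac r2$, all of these norms obey the same bound. The last case shows that $\alpha_*$ must be excluded from Theorem~\ref{thm:B}.

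For $s=\infty$ and $r=1$, the necessity of the logarithm was known when $p=q=1$ \cite{LNO20}, and when $p=q=2$ by a result of Os\k{e}kowski \cite{Os26}. Those results concern specific operators. Theorem~\ref{thm:D} concerns the class defined by \eqref{eq:sparse}, and we make no claim of sharpness for the particular operators of \cite{BFP16,BBR23}.

Section~\ref{sec:prelim} sets up the notation and proves the lemmas common to both upper bounds. Theorems~\ref{thm:A}, \ref{thm:B}, and~\ref{thm:D} are then proved in Sections~\ref{sec:A}, \ref{sec:B}, and~\ref{sec:D}, respectively.

\section{Preliminaries}\label{sec:prelim}

Implicit constants may depend on $d$, $p$, $q$, $r$, $s$, $\alpha$, $C_T$, and the sparseness parameter. Our conventions are as follows:
\begin{itemize}[leftmargin=20pt]
\item a weight $\nu$ is positive and finite almost everywhere, and $\nu(E):=\int_E\nu\dd x$;
\item $L_0^\infty(\R^d)$ consists of the bounded functions with compact support, and operator norms are computed on this space;
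\item $\av f_{t,Q}:=(\frac1{|Q|}\int_Q|f|^t\dd x)^{1/t}$ and $\av f^\nu_{t,Q}:=(\frac1{\nu(Q)}\int_Q|f|^t\nu\dd x)^{1/t}$, with the usual meaning for $t=\infty$; the index $t=1$ is dropped;
\item $\|F\|_{L^{p,\infty}(\R^d,\nu)}:=\sup_{\lambda>0}\lambda\,\nu(\{|F|>\lambda\})^{1/p}$ and $L^{p,\infty}_w(\R^d):=L^{p,\infty}(\R^d,w^p)$;
\item $M$ is the Hardy-Littlewood maximal operator and, in a given dyadic grid $\mc D$, $M^\nu_tf:=\sup_{Q\in\mc D}\av f^\nu_{t,Q}\ind_Q$; this operator is bounded on $L^{t_1}(\R^d,\nu)$ for $t_1>t$, uniformly in $\nu$;
\item $[\nu]_{A_t}:=\sup_Q\av\nu_Q\av{\nu^{-1}}_{\frac1{t-1},Q}$ and $[\nu]_{\FW}:=\sup_Q\frac1{\nu(Q)}\int_QM(\nu\ind_Q)\dd x$;
\item infima of functions are essential infima.
\end{itemize}
A collection of cubes $\mc S$ is $\eta$-sparse if there are pairwise disjoint sets $E_Q\subseteq Q$ with $|E_Q|\ge\eta|Q|$. In \eqref{eq:sparse}, $\eta\in(0,\frac14]$ is fixed. Allowing a union of boundedly many such collections, as in \cite{NS24}, changes nothing below.

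We use two results from \cite{HP13}: the bound $[\nu]_{\FW}\lesssim[\nu]_{A_t}$, and the reverse H\"older inequality $\av\nu_{1+\varepsilon,Q}\le2\av\nu_Q$ with $\varepsilon=c_d/[\nu]_{\FW}$, where $0<c_d<1$. The second result and Chebyshev's inequality bound the $\nu$-measure of $\{\nu\ge2^m\av\nu_Q\}\cap Q$ by $4\cdot2^{-m\varepsilon}\nu(Q)$. The set $\{\nu\le2^{-m}\av\nu_Q\}\cap Q$ trivially has $\nu$-measure at most $2^{-m}\nu(Q)$. Hence
\begin{equation}\label{eq:tail}
\nu\big(\{x\in Q:|\log_2(\nu(x)/\av\nu_Q)|\ge m\}\big)\lesssim2^{-c_dm/[\nu]_{\FW}}\nu(Q),\qquad m\ge0.
\end{equation}

The next lemma is standard.

\begin{lemma}\label{lem:standard}
Let $\mc S$ be a finite sparse subcollection of a dyadic grid $\mc D$.
\begin{enumerate}[(a)]
\item For every weight $\nu$ and $F\ge0$, we have $\sum_{Q\in\mc S}\nu(Q)\inf_QF\lesssim[\nu]_{\FW}\int F\nu\dd x$. In particular, for $0<\tau<t<\infty$,
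\[
\sum_{Q\in\mc S}(\av g^\nu_{\tau,Q})^t\nu(Q)\lesssim[\nu]_{\FW}\|g\|_{L^t(\R^d,\nu)}^t.
\]
\item If $\beta_1,\beta_2>0$, $\beta_1+\beta_2<1$, and $R\in\mc D$, then
\[
\sum_{Q\in\mc S,\,Q\subseteq R}\av{F_1}_Q^{\beta_1}\av{F_2}_Q^{\beta_2}|Q|\lesssim\av{F_1}_R^{\beta_1}\av{F_2}_R^{\beta_2}|R|.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $R\in\mc D$, sparseness gives $\sum_{Q\subseteq R}\nu(Q)\lesssim\int_RM(\nu\ind_R)\dd x\le[\nu]_{\FW}\nu(R)$. Apply this to the maximal cubes of $\mc S$ with $\inf_QF>\mu$ and integrate in $\mu$. This proves the first part of (a), and the second is the case $F=(M^\nu_\tau g)^t$.

For (b), normalize $\av{F_1}_R=\av{F_2}_R=1$. The sum is at most a constant times the integral over $R$ of $M((|F_1|+|F_2|)\ind_R)^{\beta_1+\beta_2}$, which is $\lesssim|R|$ by Kolmogorov's inequality.
\end{proof}

Until the end of Section~\ref{sec:B}, we fix $T$, $w$, $u$, and a nonzero $f\in L^\infty_0(\R^d)$, and we write
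\[
v:=w_{p,s},\quad K:=[v]_{\FW},\quad \kappa:=(\tfrac sq)',\quad G:=|Tf|v^{-\frac1s},\quad B:=[w,u]_{p,(r,s)}^p\|f\|_{L^p_u(\R^d)}^p.
\]
We may assume that $B<\infty$. Cubes on which $f$ vanishes contribute nothing and are discarded. To the others we attach the numbers
\[
a_Q:=\av f_{r,Q}\av v_Q^{-\frac1s},\qquad
\psi_Q:=\av f_{r,Q}^{p-r}\av v_Q^{1-\frac ps},\qquad
e_Q:=a_Q^pv(Q)=\psi_Q\int_Q|f|^r\dd x.
\]
Fix $3^d$ dyadic grids such that every cube $Q$ lies in a cube $\widetilde Q$ of one of them with $|\widetilde Q|\le6^d|Q|$; see \cite{LN19}. From now on, $\mc D$ denotes one of these grids.

\begin{lemma}\label{lem:reduction}
For every measurable $g\ge0$,
\[
\int_{\R^d}G^qgv\dd x\lesssim\sup_{\mc S}\sum_{Q\in\mc S}a_Q^q\av g^v_{\kappa,Q}v(Q),
\]
where $\mc S$ ranges over the finite $6^{-d}\eta$-sparse subcollections of each of the grids.
\end{lemma}
\begin{proof}
By monotone convergence, we may assume that $gv^{1-q/s}\in L^\infty_0(\R^d)$. Apply \eqref{eq:sparse} to this function and replace each $Q$ by $\widetilde Q$. At most $6^d/\eta$ cubes have the same image, and the images form a $6^{-d}\eta$-sparse collection. Finally,
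\[
\av f_{r,Q}^q\av{gv^{1-\frac qs}}_{\kappa,Q}|Q|=a_Q^q\av g^v_{\kappa,Q}v(Q).\qedhere
\]
\end{proof}

For $\mc P\subseteq\mc D$ and $Q\in\mc D$, define
\[
\mc B(\mc P):=\int_{\R^d}|f|^r\sup_{R\in\mc P}\psi_R\ind_R\dd x,\qquad
\Psi_Q:=\sup_{R\in\mc D,\,R\supseteq Q}\psi_R.
\]
When $p>r$, we also write $\sigma:=u^{-1/(\frac1r-\frac1p)}$ and $h:=|f|^r/\sigma$, so that $\int h^{p/r}\sigma\dd x=\|f\|_{L^p_u(\R^d)}^p$. The quantity $\mc B$ lets us handle $p=r$ and $p>r$ together.

\begin{lemma}\label{lem:energy}
We have $\mc B(\mc D)\lesssim B$. Moreover, if $p>r$ and $\mc S\subseteq\mc D$ is finite and sparse, then
\begin{equation}\label{eq:sigma}
\sum_{Q\in\mc S}\Psi_Q\int_Q|f|^r\dd x\lesssim[\sigma]_{\FW}B.
\end{equation}
\end{lemma}
\begin{proof}
If $p=r$, then $\psi_Q\le[w,u]_{r,(r,s)}^r\inf_Qu^r$, and the claim follows. If $p>r$, then
\[
\psi_Q=(\av h_Q^\sigma)^{\frac pr-1}\av\sigma_Q^{\frac pr-1}\av v_Q^{1-\frac ps}\le[w,u]_{p,(r,s)}^p(\av h^\sigma_Q)^{\frac pr-1}.
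\]
Therefore
\[
\mc B(\mc D)\le[w,u]_{p,(r,s)}^p\int_{\R^d}(M^\sigma h)^{\frac pr}\sigma\dd x\lesssim B.
\]
Likewise $\Psi_Q\int_Q|f|^r\dd x\le[w,u]_{p,(r,s)}^p\sigma(Q)\inf_Q(M^\sigma h)^{p/r}$, so \eqref{eq:sigma} follows from Lemma~\ref{lem:standard}(a).
\end{proof}

Sorting cubes by the size of an average goes back to \cite{LS12,DLR16}. We sort by two quantities at once. Given $\alpha\ne\alpha_*$ and $\lambda>0$, define for $n,i\in\Z$
\[
\mc D_n:=\{Q\in\mc D:2^n\lambda<a_Q\av v_Q^\alpha\le2^{n+1}\lambda\},\qquad
\mc D_{n,i}:=\{Q\in\mc D_n:2^i<\psi_Q\le2^{i+1}\}.
\]
We call $\mc D_n$ the $n$-th level.

\begin{lemma}\label{lem:levels}
Let $\alpha\ne\alpha_*$, $\lambda>0$, and $n\in\Z$.
\begin{enumerate}[(a)]
\item If $Q,R\in\mc D_{n,i}$, then $\av f_{r,Q}\eqsim\av f_{r,R}$ and $\av v_Q\eqsim\av v_R$.
\item If $\mc P\subseteq\mc D$ and $\mc P^*_{n,i}$ is the set of maximal cubes of $\mc P\cap\mc D_{n,i}$, then
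\[
\sum_{i\in\Z}\sum_{R\in\mc P^*_{n,i}}e_R\le4\mc B(\mc P).
\]
\item If $\mc S\subseteq\mc D$ is sparse, then $\sum_{Q\in\mc S\cap\mc D_n}e_Q\lesssim\mc B(\mc S)\lesssim B$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pair $(\log(a_Q\av v_Q^\alpha),\log\psi_Q)$ is a linear function of $(\log\av f_{r,Q},\log\av v_Q)$ with determinant
\[
(1-\tfrac ps)-(p-r)(\alpha-\tfrac1s)=1-\tfrac rs-\alpha(p-r)\ne0.
\]
This proves (a). Since $f\in L^r(\R^d)$, it also shows that the cubes of $\mc D_{n,i}$ have bounded size, so each cube of $\mc P\cap\mc D_{n,i}$ lies in a maximal one.

The cubes of $\mc P_{n,i}^*$ are disjoint and contained in $U_i:=\{\sup_{R\in\mc P}\psi_R\ind_R>2^i\}$. Their contribution to (b) is therefore at most $2^{i+1}\int_{U_i}|f|^r\dd x$, and we sum over $i$.

By (a), the ratio $e_Q/|Q|$ is constant up to a bounded factor on $\mc D_{n,i}$. By sparseness, the cubes of $\mc S\cap\mc D_{n,i}$ inside $R\in\mc S^*_{n,i}$ thus contribute $\lesssim e_R$. Now (c) follows from (b) and Lemma~\ref{lem:energy}.
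\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

As in \cite{NS24}, we must estimate a sum involving the numbers $a_Q$ and the densities $v(E\cap Q)/v(Q)$ of a set $E$. Each of these two sequences satisfies a weak-type bound on the collection of cubes. In \cite{NS24}, they are separated by H\"older's inequality with an auxiliary exponent, and optimizing that exponent costs a logarithm. We compare their decreasing rearrangements instead.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix $\lambda>0$, and let $\Omega$ be the union of the cubes, from all the grids, with $a_Q>\lambda$. For finitely many disjoint such cubes from one grid, we have $\lambda^p\sum v(Q)\le\sum e_Q\le\mc B(\mc D)$. Hence $\lambda^pv(\Omega)\lesssim B$. Let $E\subseteq\{G>\lambda\}\setminus\Omega$ satisfy $0<v(E)<\infty$, and put
\[
Z:=\lambda^pv(E)/B.
\]
It suffices to show that $Z\lesssim\Phi(K)^p$, and we may assume that $Z\ge1$.

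Write $\beta_Q:=v(E\cap Q)/v(Q)$. Lemma~\ref{lem:reduction} with $g=\ind_E$ provides a finite sparse collection $\mc S\subseteq\mc D$, all of whose cubes meet $E$, such that
\begin{equation}\label{eq:A1}
\lambda^qv(E)\lesssim\sum_{Q\in\mc S}a_Q^q\beta_Q^{1-\frac qs}v(Q).
\end{equation}
Note that $a_Q\le\lambda$ and $\beta_Q\le1$ on $\mc S$. For $\mu>0$, we have
\[
\sum_{Q\in\mc S,\,a_Q>\mu}v(Q)\lesssim\frac B{\mu^p},\qquad
\sum_{Q\in\mc S,\,\beta_Q>\mu}v(Q)\lesssim\frac{Kv(E)}\mu.
\]
The first bound follows by summing Lemma~\ref{lem:levels}(c) over $n\ge0$, with $\alpha=0$ and with $\mu$ in place of $\lambda$. For the second, the maximal cubes with $\beta_Q>\mu$ have total $v$-measure at most $v(E)/\mu$, and Lemma~\ref{lem:standard}(a) applies to the indicator of their union.

Give each $Q\in\mc S$ the mass $v(Q)$. The decreasing rearrangements of the two sequences then satisfy
\[
a^*(x)\lesssim\min\{\lambda,(B/x)^{\frac1p}\},\qquad\beta^*(x)\lesssim\min\{1,Kv(E)/x\}.
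\]
Apply the Hardy-Littlewood rearrangement inequality to \eqref{eq:A1} and substitute $x=B\lambda^{-p}y$. This gives
\[
Z\lesssim\int_0^\infty\min\{1,y^{-\frac qp}\}\min\{1,KZ/y\}^{1-\frac qs}\dd y.
\]
If $q>p$, we drop the second factor and obtain $Z\lesssim1$, without using that $K$ is finite. If $q\le p$, the integral over $y>KZ$ is comparable to $(KZ)^{1-q/p}$, because $p<s$. Therefore
\[
Z\lesssim\begin{cases}(KZ)^{1-\frac qp}&\text{if $q<p$,}\\1+\log(KZ)&\text{if $q=p$.}\end{cases}
\]
Thus $Z\lesssim K^{\frac pq-1}$ in the first case and $Z\lesssim1+\log K$ in the second.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

When $\alpha\ne0$, the threshold for $G$ varies with $v$, and by \eqref{eq:tail} about $K$ levels contribute. Applying H\"older's inequality to these levels would give the factor $K^{1/q}=K^{1/p}K^{1/q-1/p}$ for $q<p$. The next proposition replaces this product by a sum. Its proof uses the parallel stopping cubes of two-weight theory, as presented in \cite{Hy14,Li17}, with $\psi_Q$ as one of the stopping quantities.

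\begin{proposition}\label{prop:key}
Let $0<b<p$, $t:=(\frac pb)'$, and $0<\tau<t$. Let $\mc S\subseteq\mc D$ be finite and sparse. Suppose that either
\begin{enumerate}[(i)]
\item $\mc S$ is contained in the union of at most $L$ levels, for some $\alpha\ne\alpha_*$ and $\lambda>0$; or
\item $p>r$ and $L=[\sigma]_{\FW}$.
\end{enumerate}
Then
\[
\sum_{Q\in\mc S}a_Q^b\av g^v_{\tau,Q}v(Q)\lesssim\big(K^{1-\frac bp}+L^{\frac bp}\big)B^{\frac bp}\|g\|_{L^t(\R^d,v)}.
\]
\end{proposition}
\begin{proof}
The numbers $\Psi_Q$ are finite by Lemma~\ref{lem:energy}, so $\mc S$ is the union over $m\ge0$ of
\[
\mc S^m:=\{Q\in\mc S:2^{-m-1}\Psi_Q<\psi_Q\le2^{-m}\Psi_Q\}.
\]
We have
\begin{equation}\label{eq:Sm}
\mc B(\mc S^m)\lesssim2^{-m}B,\qquad\sum_{Q\in\mc S^m}e_Q\lesssim2^{-m}LB.
\end{equation}
The first bound follows from Lemma~\ref{lem:energy}. The second follows from the first and Lemma~\ref{lem:levels}(c) in case (i), and from \eqref{eq:sigma} in case (ii). Since $\Psi_Q$ can only increase when $Q$ shrinks, we also have
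\begin{equation}\label{eq:monotone}
\psi_R\le2\psi_Q\qquad\text{whenever $Q,R\in\mc S^m$ and $Q\subseteq R$.}
\end{equation}

Fix a small $\varepsilon>0$ such that $\beta_1:=\frac bp-\varepsilon(\frac pr-1)$ and $\beta_2:=1-\frac bp-\varepsilon(1-\frac ps)$ are positive. Then $\beta_1+\beta_2<1$ and
\[
a_Q^bv(Q)=\psi_Q^{\frac bp+\varepsilon}\av{|f|^r}_Q^{\beta_1}\av v_Q^{\beta_2}|Q|.
\]
Lemma~\ref{lem:standard}(b) therefore gives, for every $R\in\mc S$,
\begin{equation}\label{eq:top}
\sum_{Q\in\mc S,\ Q\subseteq R,\ \psi_Q\le4\psi_R}a_Q^bv(Q)\lesssim a_R^bv(R).
\end{equation}

Fix $m$ and write $g_Q:=\av g^v_{\tau,Q}$. Let $\mc F\subseteq\mc S^m$ be the principal cubes for $(\psi_Q)$. That is, start with the maximal cubes of $\mc S^m$ and, below each selected cube $R$, select the maximal $Q\in\mc S^m$ with $\psi_Q>2\psi_R$. Define $\mc G\subseteq\mc S^m$ in the same way from $(g_Q)$. Let $\pi_{\mc F}Q$ and $\pi_{\mc G}Q$ be the smallest cubes of these collections containing $Q$. The selected values grow geometrically along chains, so
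\begin{equation}\label{eq:principal}
\sum_{R\in\mc F}e_R\le2\mc B(\mc S^m),\qquad
\sum_{R\in\mc G}g_R^tv(R)\lesssim\|M^v_\tau g\|^t_{L^t(\R^d,v)}\lesssim\|g\|^t_{L^t(\R^d,v)}.
\end{equation}

For $Q\in\mc S^m$, let $R$ be the smallest cube of $\mc F\cup\mc G$ containing $Q$. Then $\pi_{\mc F}R=\pi_{\mc F}Q$ and $\pi_{\mc G}R=\pi_{\mc G}Q$. Hence $g_Q\le2g_{\pi_{\mc G}R}$ and, by \eqref{eq:monotone}, $\psi_Q\le2\psi_{\pi_{\mc F}R}\le4\psi_R$. Grouping the cubes $Q$ according to $R$ and using \eqref{eq:top}, we obtain
\[
\sum_{Q\in\mc S^m}a_Q^bg_Qv(Q)\lesssim\sum_{R\in\mc F}a_R^bg_{\pi_{\mc G}R}v(R)+\sum_{R\in\mc G}a_R^bg_Rv(R).
\]
Since $g_{\pi_{\mc G}R}\le\inf_RM^v_\tau g$, H\"older's inequality bounds the right-hand side by
\[
\Big(\sum_{R\in\mc F}e_R\Big)^{\frac bp}\Big(\sum_{R\in\mc F}v(R)\inf_R(M^v_\tau g)^t\Big)^{\frac1t}
+\Big(\sum_{R\in\mc S^m}e_R\Big)^{\frac bp}\Big(\sum_{R\in\mc G}g_R^tv(R)\Big)^{\frac1t}.
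\]
By \eqref{eq:Sm}, \eqref{eq:principal}, and Lemma~\ref{lem:standard}(a), this is at most a constant times
\[
(2^{-m}B)^{\frac bp}\big(K^{\frac1t}+L^{\frac bp}\big)\|g\|_{L^t(\R^d,v)}.
\]
Summing over $m$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume that $K<\infty$, fix $\lambda>0$, and put $\phi:=\lambda v^{-\alpha}$. We have to show that
\begin{equation}\label{eq:Bgoal}
\int_{\{G>\phi\}}\phi^pv\dd x\lesssim\big(K+K^{\frac pq-1}\big)B.
\end{equation}
We use the levels associated with $\alpha$ and $\lambda$, and $c>0$ denotes a small constant that may change from line to line. For $Q\in\mc D_n$, set
\[
Z_Q:=\{x\in Q:2^{-\frac{|n|}2}\le\phi(x)/a_Q\le2^{\frac{|n|}2}\}.
\]
On $Z_Q$, we have $|\alpha\log_2(v/\av v_Q)|\ge\frac{|n|}2-1$. Since $\alpha\ne0$, \eqref{eq:tail} yields
\begin{equation}\label{eq:ZQ}
v(Z_Q)\lesssim2^{-c|n|/K}v(Q).
\end{equation}

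We first remove an exceptional set. Let $\Omega$ consist of the points $x$ that lie in a cube $Q$, from one of the grids, with $a_Q>\phi(x)$. Such a cube lies in some $\mc D_{n,i}$, and hence in a maximal cube $R\in\mc D^*_{n,i}$. By Lemma~\ref{lem:levels}(a), $\phi(x)\le Ca_R$ for a fixed constant $C$. If $2^{|n|/2}\ge C$, then every point of $R\cap\{\phi\le Ca_R\}$ either lies in $Z_R$ or satisfies $\phi<2^{-|n|/2}a_R$. Thus
\[
\int_{R\cap\{\phi\le Ca_R\}}\phi^pv\dd x\lesssim2^{-c|n|/K}e_R,
\]
and this bound is trivial for the remaining values of $n$. Lemma~\ref{lem:levels}(b) now gives
\begin{equation}\label{eq:Omega}
\int_\Omega\phi^pv\dd x\lesssim\sum_{n\in\Z}2^{-c|n|/K}B\lesssim KB.
\end{equation}

Let $E\subseteq\{G>\phi\}\setminus\Omega$ be such that $I:=\int_E\phi^pv\dd x$ is finite and positive. If $q<p$, put $b:=q$. If $q\ge p$, fix $b\in[\frac p2,p)$ with $\frac bp>\frac qs$. In both cases $b\le q$ and $\kappa<t:=(\frac pb)'$. The function $g:=\phi^{p-b}\ind_E$ satisfies $\|g\|^t_{L^t(\R^d,v)}=I$. Apply Lemma~\ref{lem:reduction} to $\phi^{p-q}\ind_E$, and note that $a_Q\le\phi$ on $E\cap Q$. We obtain a finite sparse collection $\mc S\subseteq\mc D$ with
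\begin{equation}\label{eq:B1}
I\le\int_EG^q\phi^{p-q}v\dd x\lesssim\sum_{Q\in\mc S}a_Q^q\av{\phi^{p-q}\ind_E}^v_{\kappa,Q}v(Q)\le\sum_{Q\in\mc S}a_Q^b\av g^v_{\kappa,Q}v(Q).
\end{equation}

Fix $\tau\in(\kappa,t)$, and fix $\delta\in(0,b)$ so small that $\kappa<(\frac p{b-\delta})'$. We claim that, for $Q\in\mc D_n$,
\begin{equation}\label{eq:split}
a_Q^b\av g^v_{\kappa,Q}\lesssim2^{-c|n|/K}a_Q^b\av g^v_{\tau,Q}+\ind_{\{|n|>K\}}2^{-\frac{\delta|n|}2}a_Q^{b-\delta}\av{\phi^\delta g}^v_{\kappa,Q}.
\end{equation}
For $|n|\le K$, this is Jensen's inequality. For $|n|>K$, H\"older's inequality and \eqref{eq:ZQ} bound the contribution of $g\ind_{Z_Q}$ by the first term. On $(E\cap Q)\setminus Z_Q$, we have $\phi>2^{|n|/2}a_Q$, which gives the second term.

To sum the first terms, split $\mc S$ according to $kK\le|n|<(k+1)K$ for $k=0,1,\dots$. Each part meets at most $4K$ levels and carries the factor $2^{-ck}$. By Proposition~\ref{prop:key}(i), the first terms contribute to \eqref{eq:B1} at most a constant times
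\[
\big(K^{1-\frac bp}+K^{\frac bp}\big)B^{\frac bp}I^{1-\frac bp}.
\]
For the second terms, H\"older's inequality, Lemma~\ref{lem:levels}(c), and Lemma~\ref{lem:standard}(a) give
\[
\sum_{Q\in\mc S\cap\mc D_n}a_Q^{b-\delta}\av{\phi^\delta g}^v_{\kappa,Q}v(Q)\lesssim B^{\frac{b-\delta}p}(KI)^{1-\frac{b-\delta}p}.
\]
Since $K\sum_{|n|>K}2^{-\delta|n|/2}\lesssim1$, we conclude that
\[
I\lesssim\big(K^{1-\frac bp}+K^{\frac bp}\big)B^{\frac bp}I^{1-\frac bp}+B^{\frac{b-\delta}p}I^{1-\frac{b-\delta}p}.
\]
Hence $I\lesssim(K^{\frac pb-1}+K)B$. Here either $b=q$ or $\frac pb-1\le1$. Taking the supremum over $E$ and adding \eqref{eq:Omega} proves \eqref{eq:Bgoal}.
\end{proof}

For Theorem~\ref{thm:D}, we also need a strong-type bound. Estimates of this kind are known \cite{BFP16,Li17,HL18,BBR23}. We include a short proof that covers all our parameters.

\begin{proposition}\label{prop:strong}
If $p>r$, $u=w$, and $A:=[v]_{A_P}$, then
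\[
\|Tf\|_{L^p_w(\R^d)}\lesssim A^{\frac1p-\frac1s}\Big(K^{(\frac1q-\frac1p)_+}+A^{\frac1{p(P-1)}}\Big)\|f\|_{L^p_w(\R^d)}.
\]
\end{proposition}
\begin{proof}
Put $\rho:=\frac1{P-1}$. Then $\sigma=v^{-\rho}$ and $[\sigma]_{\FW}\lesssim[\sigma]_{A_{P'}}=A^\rho$. The left-hand side equals $\|G\|_{L^p(\R^d,v)}$. If $q<p$, the result follows by duality from Lemma~\ref{lem:reduction} and Proposition~\ref{prop:key}(ii), with $b=q$ and $\tau=\kappa$.

Let $q\ge p$, and let $\mc N:=\sup a_Q\ind_Q>0$, where $Q$ runs over all the grids. We bound $\mc N$ by Lerner's argument from \cite{Le08}. Using $\av\sigma_Q\le A^\rho\av v_Q^{-\rho}$ and $\frac\rho r+\frac1s=\frac{P'}p$, we get
\[
a_Q^p\le A^{\frac{\rho p}r}(\av h^\sigma_Q)^{\frac pr}\av v_Q^{-P'}\le A^{\frac{\rho p}r}\Big(\big\langle(M^\sigma h)^{\frac p{rP'}}v^{-1}\big\rangle^v_Q\Big)^{P'}.
\]
The bounds for $M^v$ and $M^\sigma$, together with $\frac{\rho p}r=\rho+1-\frac ps$, give $\int\mc N^pv\dd x\lesssim A^\rho B$. Next, Lemma~\ref{lem:reduction} with $g=\mc N^{p-q}$ and \eqref{eq:sigma} give
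\[
\int_{\R^d}G^q\mc N^{p-q}v\dd x\lesssim\sup_{\mc S}\sum_{Q\in\mc S}e_Q\lesssim A^\rho B.
\]
Since $G^p\le\mc N^p+G^q\mc N^{p-q}$, the result follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:D}}\label{sec:D}

The upper bounds follow from Theorem~\ref{thm:A}, Theorem~\ref{thm:B}, and Proposition~\ref{prop:strong}. For the lower bounds, we construct a weight $v$, a finite $\frac14$-sparse collection $\mc S$, and a function $f$, and we take
\[
w:=v^{\frac1p-\frac1s},\qquad Tf:=v^{\frac1s}G,\qquad G:=\Big(\sum_{Q\in\mc S}a_Q^q\ind_Q\Big)^{\frac1q},
\]
with $a_Q=\av f_{r,Q}\av v_Q^{-1/s}$ as before. By H\"older's inequality, $T$ satisfies \eqref{eq:sparse} with $C_T=1$. In this section, $K$ and $A$ are the parameters of Theorem~\ref{thm:D}. We may assume that $K$ is an integer. We put $\rho:=\frac1{P-1}$ and record the identities
\begin{equation}\label{eq:exponents}
\tfrac1r+\tfrac{P-1}s=\tfrac Pp,\qquad\tfrac pr-1=(P-1)(1-\tfrac ps).
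\end{equation}

It suffices to work on the line. Indeed, let $\ell_0$ be the largest length in $\mc S$. In $\R^d$, use the weight $v(x_1)$, which has the same $A_t$ constants, and the function $f(x_1)\ind_{[-2\ell_0,2\ell_0]^{d-1}}(x')$. Replace each $Q\in\mc S$ by the cubes $Q\times Q'$, where $Q'$ runs over the cubes meeting $[-\ell_0,\ell_0]^{d-1}$ in a tiling of $\R^{d-1}$ with side length $|Q|$. This preserves sparseness and, up to constants, the lower bound. Our bounds for $[v]_{\FW}$ are obtained through an $A_t$ constant, so they persist as well.

Both weights will be products $v=\omega\zeta$ of an $A_1$ weight $\omega$ and a factor $\zeta$ that is small on the support of $f$. For $0<\varepsilon\le1\le R$, define
\[
\zeta_{\varepsilon,R}(x):=\begin{cases}\max\{|x|,\varepsilon\}^P&\text{if $|x|\le1$,}\\ \min\{|x|,R\}^{P-1}&\text{if $|x|>1$.}\end{cases}
\]
We will repeatedly use the following observation: if an interval $J$ meets an interval $I$ and $J\not\subseteq3I$, then $|I|\le|J|$ and $I\subseteq3J$.

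\begin{lemma}\label{lem:weights}\leavevmode
\begin{enumerate}[(a)]
\item If $[\omega]_{A_1}\lesssim K$ and $[\zeta^{-\frac1{2P}}]_{A_1}\lesssim1$, then $[\omega\zeta]_{\FW}\lesssim[\omega\zeta]_{A_{2P+1}}\lesssim K$.
\item Let $I_k$ be finitely many intervals with disjoint triples. Suppose that $\omega_k\ge1$, $\omega_k=1$ off $I_k$, $\av{\omega_k}_{I_k}\lesssim1$, and $[\omega_k]_{A_1}\le L$. Then $[\prod_k\omega_k]_{A_1}\lesssim L$.
\item The weight $\zeta=\zeta_{\varepsilon,R}$ satisfies $[\zeta^{-\frac1{2P}}]_{A_1}\lesssim1$ and
\[
[\zeta]_{A_P}\lesssim\sup_{y>0}\zeta(y)\av{\zeta^{-1}}_{\rho,[-y,y]}\lesssim\varepsilon^{-1}+(1+\log R)^{P-1}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the elementary inequality $[\omega\zeta]_{A_{2P+1}}\le[\omega]_{A_1}[\zeta^{-1/(2P)}]_{A_1}^{2P}$.

In (b), the product equals $\omega_k$ on $3I_k$. If $J$ is contained in no $3I_k$, then every $I_k$ meeting $J$ lies in $3J$, so the average of the product over $J$ is bounded.

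In (c), $\zeta$ is even, $\zeta(x)$ is nondecreasing for $x>0$, and $\zeta(x)x^{-P}$ is nonincreasing. Hence $\zeta$ is constant up to the factor $2^P$ on any interval $J$ with $|J|\le\operatorname{dist}(J,0)$. Any other $J$ lies in $[-y,y]$ with $y=2|J|$, and there $\zeta(y)(|x|/y)^P\le\zeta(x)\le\zeta(y)$. This proves the $A_1$ bound and the first displayed inequality. The second is clear if $P=1$ or $y\le\varepsilon$. Otherwise $\zeta(y)^\rho\le y$, and so
\[
\zeta(y)^\rho\av{\zeta^{-\rho}}_{[-y,y]}\le1+\int_{-R}^R\zeta^{-\rho}\dd x\lesssim\varepsilon^{-\rho}+\log R.\qedhere
\]
\end{proof}

The first example is a Cantor-type construction in which $G^q$ dominates a sum of independent random variables.

\begin{proposition}\label{prop:ex1}
There is an example with $[v]_{A_P}\lesssim A$ and $[v]_{\FW}\lesssim K$ such that, for every $\alpha\in\R$,
\[
\|Tf\|_{X_\alpha}\gtrsim A^{\frac1p-\frac1s}\Phi(K)\|f\|_{L^p_w(\R)}>0.
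\]
\end{proposition}
\begin{proof}
When $q>p$, we may take $K=1$. Let $N\ge0$ be the integer with $2^{NP}\le K<2^{(N+1)P}$, and put
\[
\varepsilon:=\frac K{A2^{N(P-1)}}\in[A^{-1},1],\qquad\theta:=\frac1{16}\sum_{n=0}^N2^{-nP}\in[\tfrac1{16},\tfrac18].
\]

\emph{The construction.} To an interval $I=[c-\ell,c+\ell]$, we associate the following intervals, where $0\le n\le N$:
\begin{itemize}[leftmargin=20pt]
\item $Q_n(I)$, with center $c$ and radius $2^{-n}\ell$;
\item the children $I_n$, with center $c+\frac342^{-n}\ell$ and radius $\frac1{16}2^{-nP}\ell$;
\item the hole $H(I)$, with center $c$ and radius $\frac182^{-N}\ell$.
\end{itemize}
Then $3I_n\subseteq(c+2^{-n-1}\ell,c+2^{-n}\ell)$, the interval $3H(I)$ is disjoint from every $3I_n$, and $\sum_n|I_n|=\theta|I|$. The block of generation $0$ is $[-1,1]$, and the blocks of generation $j+1\le K$ are the children of the blocks of generation $j$. Let $U_j$ be the union of generation $j$, so that $|U_j|=2\theta^j$. Define
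\[
\omega:=\begin{cases}K^{-1}&\text{off $U_0$,}\\K^{-1}\theta^{-j}&\text{on $U_j\setminus U_{j+1}$, $0\le j<K$,}\\\theta^{-K}&\text{on $U_K$.}\end{cases}
\]
On the hole of each block of generation less than $K$, let $\zeta$ be the affine copy of $\zeta_{\varepsilon,1}|_{[-1,1]}$. Let $\zeta=1$ elsewhere, and put $v:=\omega\zeta$.

Let $\mc S$ consist of all $Q_n(I)$ with $I$ of generation less than $K$. The sets $(c-2^{-n}\ell,c-2^{-n-1}\ell)$ show that $\mc S$ is $\frac14$-sparse. For each block $I$ of generation $j<K$, let
\[
f:=\theta^{-\frac js}(2^N/\varepsilon)^{\frac1r}\quad\text{on the concentric subinterval of $H(I)$ of length $\varepsilon|H(I)|$,}
\]
and let $f=0$ elsewhere.

\emph{The weight constants.} Summing over generations shows that a block $I$ of generation $j$ satisfies $\av\omega_I\le2\theta^{-j}$. Given an interval $J$, let $I$ be the smallest block with $J\subseteq3I$, or $I=[-1,1]$ if there is none. Let $j$ be its generation. If $j=K$, then $v=\omega$ takes at most two values on $J$, with ratio $\lesssim K$, and the $A_1$ and $A_P$ estimates on $J$ are immediate. So let $j<K$. On $J$, we have $\omega\gtrsim K^{-1}\theta^{-j}$, with comparability off the children of $I$. The children that meet $J$ lie in $3J$. Hence
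\begin{equation}\label{eq:omegaJ}
\av\omega_J\lesssim\theta^{-j}\Big(\frac1K+\frac1{|J|}\sum_{I_n\cap J\ne\varnothing}|I_n|\Big)\lesssim\theta^{-j}.
\end{equation}
Thus $[\omega]_{A_1}\lesssim K$. Lemma~\ref{lem:weights}(b) and (c) give $[\zeta^{-1/(2P)}]_{A_1}\lesssim1$, so $[v]_{\FW}\lesssim K$ by part (a).

Suppose in addition that $J$ meets $H:=H(I)$ and $J\not\subseteq3H$. Then $y:=\min\{1,|J|/|I|\}\gtrsim2^{-N}$, and every child $I_n$ meeting $J$ has $2^{-n}\lesssim y$. These children have total length $\lesssim y^P|I|\le y^{P-1}|J|$. As $K^{-1}\lesssim y^{P-1}$, \eqref{eq:omegaJ} improves to
\begin{equation}\label{eq:omegaJ2}
\av v_J\le\av\omega_J\lesssim\theta^{-j}y^{P-1}.
\end{equation}

If $P=1$, then $\varepsilon\le\zeta\le1$ gives $[v]_{A_1}\lesssim K/\varepsilon=A$. Let $P>1$ and $\sigma:=v^{-\rho}$. The hole of a block $I'$ of generation $i$ satisfies
\[
\sigma(H(I'))\lesssim(K\theta^i)^\rho\varepsilon^{-\rho}2^{-N}|I'|=(A\theta^i)^\rho|I'|.
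\]
On the part of $I'$ outside its hole and its children, $\sigma\le(A\theta^i)^\rho$. Summing a geometric series over the descendants of $I'$ gives $\sigma(I')\lesssim(A\theta^i)^\rho|I'|$. Returning to $J$ and $I$, we deduce that
\[
\sigma(J\setminus H)\lesssim(A\theta^j)^\rho|J|.
\]
If $J$ misses $H$, this and \eqref{eq:omegaJ} give $\av v_J\av\sigma_J^{P-1}\lesssim A$. If $J\subseteq3H$, Lemma~\ref{lem:weights}(c) bounds the same product by a constant times $\varepsilon^{-1}\le A$. In the remaining case, $\av\sigma_J\lesssim(A\theta^j)^\rho y^{-1}$ and \eqref{eq:omegaJ2} applies. Therefore $[v]_{A_P}\lesssim A$.

\emph{The lower bound.} Let $I$ be a block of generation $j<K$. On $H(I)\cap\{f\ne0\}$, we have $v=K^{-1}\theta^{-j}\varepsilon^P$. By \eqref{eq:exponents} and the choice of $\varepsilon$,
\[
\int_{H(I)}f^pv^{1-\frac ps}\dd x\eqsim\theta^{-j}|I|\Big(\frac{2^{N(P-1)}\varepsilon}K\Big)^{1-\frac ps}=\theta^{-j}|I|A^{-(1-\frac ps)}.
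\]
Summing over the blocks gives
\begin{equation}\label{eq:fnorm}
\|f\|_{L^p_w(\R)}\eqsim K^{\frac1p}A^{-(\frac1p-\frac1s)}.
\end{equation}
Moreover, $\av f_{r,Q_n(I)}\gtrsim\theta^{-j/s}2^{n/r}$, while $\av v_{Q_n(I)}\lesssim\theta^{-j}2^{-n(P-1)}$ by \eqref{eq:omegaJ2}. Hence \eqref{eq:exponents} gives $a_{Q_n(I)}\gtrsim2^{nP/p}$.

On $U_K$, the weight $v$ is constant, and $v(U_K)=2$. Consequently, if $G\gtrsim\Gamma$ on a fixed proportion of $U_K$, then $\|Tf\|_{X_\alpha}\gtrsim\Gamma$ for every $\alpha$. For $x\in U_K$ and $j<K$, let $I$ be the block of generation $j$ containing $x$, and define $n_j(x)$ by $x\in I_{n_j(x)}$. Put $Y_j:=2^{n_jP}$. Since $I_n\subseteq Q_n(I)$, we have
\[
G^q\gtrsim\sum_{j=0}^{K-1}Y_j^{\frac qp}\qquad\text{on $U_K$.}
\]
In particular, $G\gtrsim K^{1/q}$ on $U_K$. By \eqref{eq:fnorm}, this settles the case $q<p$, as well as the case $q>p$, in which $K=1$.

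Let $q=p$. With respect to normalized Lebesgue measure on $U_K$, the $n_j$ are independent, and each takes the value $n$ with probability $2^{-nP}/(16\theta)$. Thus
\[
\mathbf EY_j\ge\tfrac12(N+1),\qquad\mathbf EY_j^2\le2\cdot2^{NP}\le2K.
\]
The sum $S:=\sum_jY_j$ therefore satisfies $\mathbf ES\ge\frac12K(N+1)$ and $\mathbf ES^2\le9(\mathbf ES)^2$. By the Paley-Zygmund inequality, $S\ge\frac14K(N+1)$ with probability at least $\frac1{36}$. Hence $\|Tf\|_{X_\alpha}^p\gtrsim K(N+1)\gtrsim K(1+\log K)$, and \eqref{eq:fnorm} completes the proof.
\end{proof}

In the second example, a single function $f$ is seen at $N$ scales, and $v$ has a spike of a suitable height at each scale. It is a variant of the lacunary weights used for multiplier weak-type bounds in \cite{LLOR24}.

\begin{proposition}\label{prop:ex2}
Let $\alpha\ne0$, and let $N\ge1$ be an integer with $N^{P-1}\le A$. If $\alpha\ne\alpha_*$, assume also that $N\le K$. Then there is an example with $[v]_{A_P}\lesssim A$ and $[v]_{\FW}\lesssim K$ such that
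\[
\|Tf\|_{X_\alpha}\gtrsim A^{\frac1p-\frac1s}N^{\frac1p}\|f\|_{L^p_w(\R)}>0.
\]
\end{proposition}
\begin{proof}
Put
\[
\gamma:=\frac P{\alpha p}-(P-1),\qquad D_n:=|\gamma|N+\gamma n\quad(0\le n<N).
\]
Since $\gamma=0$ when $\alpha=\alpha_*$, we have $0\le D_n\lesssim K$ in all cases. Define
\[
\varphi_n(y):=\begin{cases}2^{D_n}&\text{if $|y|\le2^{-D_n}$,}\\(K|y|)^{-1}&\text{if $2^{-D_n}<|y|\le1$,}\\0&\text{if $|y|>1$.}\end{cases}
\]
This function is even and nonincreasing in $|y|$, and its integral is $\lesssim1$. Hence
\[
M\varphi_n(y)\lesssim\min\{2^{D_n},|y|^{-1}\}\lesssim K(1+\varphi_n(y)),
\]
so that $[1+\varphi_n]_{A_1}\lesssim K$. Let $\varepsilon:=1/A$ and
\[
\omega(x):=1+\sum_{n=0}^{N-1}\varphi_n\big(2^{3-n}(x-\tfrac322^n)\big),\qquad\zeta:=\zeta_{\varepsilon,2^N},\qquad v:=\omega\zeta.
\]
The triple of the support of the $n$-th summand lies in $(2^n,2^{n+1})$. By Lemma~\ref{lem:weights}, $[\omega]_{A_1}\lesssim K$ and $[v]_{\FW}\lesssim K$. Also, $\av\omega_{[-y,y]}\lesssim1$ for all $y>0$.

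If $|J|\le\operatorname{dist}(J,0)$, then $\zeta$ is essentially constant on $J$, and so $\av v_J\av{v^{-1}}_{\rho,J}\lesssim K\le A$. Otherwise $J\subseteq[-y,y]$ with $y=2|J|$, and Lemma~\ref{lem:weights}(c) gives
\[
\av v_J\av{v^{-1}}_{\rho,J}\lesssim\zeta(y)\av{\zeta^{-1}}_{\rho,[-y,y]}\lesssim A+N^{P-1}\lesssim A.
\]
Thus $[v]_{A_P}\lesssim A$.

Let $\mc S$ consist of the intervals $Q_n:=[-2^{n+1},2^{n+1}]$ with $0\le n<N$, and let $f:=\varepsilon^{-1/r}\ind_{[-\varepsilon,\varepsilon]}$. By \eqref{eq:exponents} and the bound $\av v_{Q_n}\lesssim2^{n(P-1)}$, we have
\[
\|f\|_{L^p_w(\R)}\eqsim A^{-(\frac1p-\frac1s)},\qquad a_{Q_n}\gtrsim2^{-\frac{nP}p}.
\]
Let $F_n\subseteq Q_n$ be the interval with center $\frac322^n$ and radius $2^{n-3-D_n}$. On $F_n$, we have $v\eqsim2^{D_n+n(P-1)}$, so $v(F_n)\eqsim2^{nP}$. With $\lambda:=2^{\alpha|\gamma|N}$, the choice of $\gamma$ gives $v^\alpha\eqsim\lambda2^{nP/p}$ on $F_n$. Therefore
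\[
Gv^\alpha\gtrsim\lambda\quad\text{on $F_n$,}\qquad\lambda^p\int_{F_n}v^{1-\alpha p}\dd x\eqsim1.
\]
The $N$ intervals $F_n$ are disjoint, and hence $\|Tf\|_{X_\alpha}\gtrsim N^{1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Choose $C_0$ larger than the implicit constants in the weight estimates of Propositions~\ref{prop:ex1} and~\ref{prop:ex2}. The first proposition gives the lower bound for $\alpha=0$. It also gives the term $K^{(1/q-1/p)_+}\le\Phi(K)$ for every $\alpha$. The second proposition gives the remaining terms, with $N=\lfloor\min\{K,A^{1/(P-1)}\}\rfloor$ if $\alpha\notin\{0,\alpha_*\}$ and $N=\lfloor A^{1/(P-1)}\rfloor$ if $\alpha=\alpha_*$. The matching upper bounds were noted at the start of this section.
\end{proof}

\end{document}
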